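\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\ca}{\mathcal}
\newcommand{\fr}{\mathfrak}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\qk}{\mathrm{QK}_T}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\HQ}{\mathsf{HQuot}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\lo}{\otimes^{\mathbf L}}
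\newcommand{\bl}{\langle\!\langle}
\newcommand{\br}{\rangle\!\rangle}

\begin{document}
\title[Quantum $K$-invariants of flag varieties]{Quantum $K$-invariants of all flag varieties via Quot compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/P$ be a flag variety of any Lie type. We express each structure constant of the torus-equivariant quantum $K$-ring of $X$ as the Euler characteristic of a product of three Schubert sheaves on Drinfeld's space of quasimaps. On curves of arbitrary genus, the corresponding virtual Euler characteristics are the coefficients of the quantum-$K$ TQFT. We also attach quantum reduction homomorphisms to equivariant embeddings of $X$ in products of Grassmannians. In type A, the Schubert sheaves can be replaced by explicit tautological classes on hyperquot schemes. The non-equivariant Grassmannian case is due to Sinha and Zhang.
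\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Givental~\cite{Gi} and Lee~\cite{Lee} deformed the $K$-ring of a projective manifold by means of Euler characteristics on spaces of stable maps. In quantum cohomology, the structure constants of a type A flag variety can be computed on a smaller compactification of the space of maps, a Quot or hyperquot scheme~\cite{Be,CF}. In $K$-theory there is an additional difficulty: the structure constants involve the inverse of a pairing that is itself deformed.

Sinha and Zhang~\cite{SZ1} overcame this for Grassmannians. They proved that each structure constant is a single Euler characteristic on a Quot scheme of $\bP^1$, that Quot schemes of arbitrary curves give a topological quantum field theory (TQFT), and that tautological classes map homomorphically onto the quantum $K$-ring. They note that these three theorems do not hold as stated in the equivariant setting, and they propose extending the method to other targets, such as partial flag varieties and isotropic Grassmannians. Their proof depends on a vanishing theorem for Schur bundles~\cite{SZ2} and on wall-crossing estimates, both particular to Grassmannians.

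In this paper we prove versions of all three theorems for every flag variety $G/P$, equivariantly for a maximal torus. There is no restriction on the degree, the genus or the number of insertions. In place of vanishing and wall-crossing, we let the principal $G$-bundle on the curve vary and use birational invariance.

\subsection{Quantum $K$-ring of a flag variety}
Let $G$ be a simply connected semisimple complex group. Fix a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$, with opposites $B^-$ and $P^-$, and put $X=G/P$. For $u,w$ in the set $W^P$ of minimal coset representatives, let $X_w^\circ=BwP/P$ and $X^{u,\circ}=B^-uP/P$. Their closures $X_w$ and $X^u$ have classes $\cO_w,\cO^u\in K_T(X)$.

Let $\varpi_i$, $i\in I$, be the fundamental weights that extend to characters of $P$. They identify $H_2(X,\Z)$ with $\Z^I$. Put $\Lambda=R(T)[[q_i:i\in I]]$ and
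\[
\bl a_1,a_2,a_3\br_0=\sum_{d\ge0}q^d\,\chi^T\Big(\Mb_{0,3}(X,d),\prod_i\ev_i^*a_i\Big),\qquad F(a,b)=\bl a,b,1\br_0 .
\]
The ring $\qk(X)$ is $K_T(X)\otimes_{R(T)}\Lambda$ with the product determined by $F(a\bullet b,c)=\bl a,b,c\br_0$. The \emph{quantized pairing} $F$ makes it a Frobenius algebra. We write
\[
\cO^u\bullet\cO^v=\sum_w N_{u,v}^w\,\cO^w ,
\]
and we let $\{\xi^q_w\}$ be the basis of $\qk(X)$ with $F(\cO^u,\xi^q_w)=\delta_{u,w}$.

\subsection{Quot compactifications}
A \emph{presentation} of $X$ is a finite list of $G$-modules $V_j$ with $P$-submodules $S_j\subset V_j$, such that the characters $\det S_j$ span the rational character group of $P$. It embeds $X$ in $\prod_j\mathrm{Gr}(r_j,V_j)$, where $r_j=\dim S_j$. Hence it embeds $\Mor_d(\bP^1,X)$ in a product of Quot schemes, and we may take the reduced closure.

The \emph{Pl\"ucker presentation} consists of the highest weight lines in $V(\varpi_i)$, $i\in I$. The closure is then Drinfeld's quasimap space $\QM_d$. Its points are the tuples of rank one subsheaves $\ca L_i\subset V(\varpi_i)\otimes\cO_{\bP^1}$ that generically define a map $f$ to $X$. A \emph{base point} is a point of the curve at which some $\ca L_i$ is not a subbundle.

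For a locally closed subset $A$ of a scheme or stack, let $\ca I(A)$ be the ideal sheaf of $\overline A\setminus A$ in $\overline A$, both taken reduced. We view it as a sheaf on the ambient space. If $A$ is closed, then $\ca I(A)=\cO_A$.

\begin{definition}\label{def:sheaves}
Let $p$ be a point of the curve. The \emph{Schubert sheaves} at $p$ are
\begin{align*}
\tO^u_p&=\ca I\big(\overline{\{f: p\text{ is not a base point},\ f(p)\in X^{u,\circ}\}}\big),\\
\tO^*_{w,p}&=\ca I\big(\{f: p\text{ is not a base point},\ f(p)\in X_w^\circ\}\big).
\end{align*}
\end{definition}

\begin{theorem}\label{thm:constants}
Let $p_1,p_2,p_3\in\bP^1$ be distinct. For every flag variety $X$ and all $u,v,w\in W^P$, the derived tensor products below are bounded, and
\[
N_{u,v}^w=\sum_{d\ge0}q^d\,\chi^T\big(\QM_d,\ \tO^u_{p_1}\lo\tO^v_{p_2}\lo\tO^*_{w,p_3}\big).
\]
\end{theorem}

Quasimap spaces were used in~\cite{GL,BF} to compute $K$-theoretic $J$-functions. The closest earlier work in general type is that of Kato~\cite{K1,K2,K3}. He identifies $\qk(X)$, with its Schubert basis and its operators of multiplication by line bundles, with a $K$-group of a semi-infinite flag manifold. The Schubert conditions in that work are imposed at $0$ and $\infty$, and his theorems on their singularities are an essential input here. On $\Mb_{0,3}(X,d)$, a formula for $N_{u,v}^w$ involving a boundary ideal was found by Buch and Mihalcea~\cite[Remark 5.3]{BM}. It underlies the recent positivity theorems~\cite{BCMP2,Pos}. For cominuscule $X$, the basis $\xi^q_w$ was computed by Summers~\cite{Su}.

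\subsection{Topological quantum field theory}\label{ss:tqft}
Let $(C,p_1,\dots,p_n)$ be a smooth projective curve of genus $g$ with distinct markings. The space of Drinfeld quasimaps from $C$ has no evident perfect obstruction theory, so we define virtual Euler characteristics differently.

Let $\ca B$ be the smooth stack of $G$-bundles $E$ on $C$ that are \emph{framed}, that is, trivialized at the markings. The group $G^n$ acts on the framings, and the diagonal torus $T$ fixes the point $o$ given by the trivial bundle. For a proper morphism $\pi:\ca Y\to\ca B$ and a coherent sheaf $\ca F$ on $\ca Y$, both $T$-equivariant, put
\[
\chi^\vir(\ca Y,\ca F)=\chi^T(Lo^*R\pi_*\ca F)\in R(T).
\]
This is the Euler characteristic of the Gysin pullback $o^![\ca F]$ on the fibre $\pi^{-1}(o)$.

Let $\ca U_d\to\ca B$ be the stack of degree $d$ sections of $E/P$. Its fibre over $o$ is $\Mor_d(C,X)$. Given a presentation, let $\ca Q_d$ be the reduced closure of $\ca U_d$ in the product of the relative Quot schemes of the associated bundles $V_{j,E}$. The framing turns the value of a section at $p_i$ into a point of $X$. So for the Pl\"ucker presentation, Definition~\ref{def:sheaves} also defines sheaves on $\ca Q_d$.

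\begin{definition}
For $\underline u=(u_1,\dots,u_s)$, $\underline w=(w_1,\dots,w_t)$ and $n=s+t$, put
\[
N(g)_{\underline u}^{\underline w}=\sum_{d\ge0}q^d\,\chi^\vir\Big(\ca Q_d,\ \bigotimes_{i=1}^s\tO^{u_i}_{p_i}\otimes\bigotimes_{k=1}^t\tO^*_{w_k,p_{s+k}}\Big).
\]
\end{definition}

We will see that this tensor product has no higher Tor near the fibre over $o$.

\begin{theorem}\label{thm:tqft}
Put $h=\sum_w\cO^w\bullet\xi^q_w$. Then
\[
N(g)_{\underline u}^{\underline w}=F\big(\cO^{u_1}\bullet\dots\bullet\cO^{u_s}\bullet\xi^q_{w_1}\bullet\dots\bullet\xi^q_{w_t},\ h^{\bullet g}\big).
\]
These series are thus the matrix coefficients of the $\Lambda$-valued $(1+1)$-TQFT of the Frobenius algebra $\qk(X)$. In particular $N(0)_u^w=\delta_{u,w}$, and summing over tuples $\underline v$ of length $\ell\ge1$ gives
\[
\sum_{\underline v}N(g_1)_{\underline u}^{\underline v}\,N(g_2)_{\underline v}^{\underline w}=N(g_1+g_2+\ell-1)_{\underline u}^{\underline w}.
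\]
If $t=0$ and $2g-2+s>0$, then $N(g)_{\underline u}$ is the series of $K$-theoretic stable map invariants of $X$ with fixed stabilized domain $(C,p_1,\dots,p_s)$.
\end{theorem}

\subsection{Quantum reduction map}
Now take an arbitrary presentation, and put $R=R(T\times\prod_j\mathrm{GL}_{r_j})$. Let $\widetilde{\ca Q}_d$ be a resolution of $\ca Q_d$. Evaluating $\rV\in R$ on the fibres of the universal subsheaves at $y\in C$ gives a class $\rV_y$ on $\widetilde{\ca Q}_d$. Evaluating it on the homogeneous bundles $S_j$ gives the restriction map $R\to K_T(X)$.

\begin{theorem}\label{thm:kappa}
The map $\kappa:R\otimes_{R(T)}\Lambda\to\qk(X)$ defined in~\eqref{eq:kappa} is a $\Lambda$-algebra homomorphism that deforms the restriction map. For every curve of genus $g$,
\[
\sum_{d\ge0}q^d\,\chi^\vir(\widetilde{\ca Q}_d,\rV_y)=F\big(\kappa(\rV),h^{\bullet g}\big).
\]
Every flag variety has a presentation for which $\kappa$ is surjective.
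\end{theorem}

Quantum Kirwan maps for quotients of smooth varieties were constructed in~\cite{GW}. Theorem~\ref{thm:kappa} needs no such description of $X$ and involves no bulk deformation. When all the $S_j$ are lines, the homomorphism property is closely related to~\cite{K2,K3}; see also~\cite{Toda} for the resulting relations in $\qk(G/B)$.

\subsection{Hyperquot schemes}
Let $G=\mathrm{SL}_N$ and $X=\mathrm{Fl}(r_1,\dots,r_m;N)$, with $r_1<\dots<r_{m+1}=N$. For the tautological presentation $S_j\subset\C^N$, the fibre of $\ca Q_d$ over $o$ is the hyperquot scheme $\HQ_d(C)$.

An element $w\in W^P$ is a chain of subsets $J_1\subset\dots\subset J_{m+1}=\{1,\dots,N\}$ with $|J_j|=r_j$. Let $w_j(a)$ be the position in $J_{j+1}$ of the $a$-th element of $J_j$, both sets being listed in increasing order. Write $S_j=\sum_ax_{j,a}$ by the splitting principle, and let $x_{m+1,b}=t_b$ be the characters of $T$ on $\C^N$. Define elements of $R$ by
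\begin{align*}
\rO^w&=\operatorname{Sym}\prod_{j=1}^m\prod_{a=1}^{r_j}\frac{\prod_{b<w_j(a)}(1-x_{j,a}/x_{j+1,b})}{\prod_{b<a}(1-x_{j,a}/x_{j,b})},\\
\rO^*_w&=\operatorname{Sym}\prod_{j=1}^m\prod_{a=1}^{r_j}\frac{x_{j,a}}{x_{j+1,w_j(a)}}\cdot\frac{\prod_{b>w_j(a)}(1-x_{j,a}/x_{j+1,b})}{\prod_{b>a}(1-x_{j,a}/x_{j,b})},
\end{align*}
where $\operatorname{Sym}$ is the sum over $\fr S_{r_1}\times\dots\times\fr S_{r_m}$. These classes do not involve $q$.

\begin{theorem}\label{thm:typeA}
We have $\kappa(\rO^u)=\cO^u$ and $\kappa(\rO^*_w)=\xi^q_w$. Consequently, for any point $y\in C$,
\[
N(g)_{\underline u}^{\underline w}=\sum_{d\ge0}q^d\,\chi^T\Big(\HQ_d(C),\ \cO^\vir\cdot\Big(\prod_i\rO^{u_i}\prod_k\rO^*_{w_k}\Big)_y\Big),
\]
and $N_{u,v}^w=\sum_dq^d\chi^T\big(\HQ_d(\bP^1),(\rO^u\rO^v\rO^*_w)_y\big)$.
\end{theorem}

Take $m=1$, $r=r_1$ and $t_b=1$, and put $\lambda_{r+1-a}=w_1(a)-a$. The first formula becomes the bialternant formula for the Grothendieck polynomial $G_\lambda(1-x_{1,1},\dots,1-x_{1,r})$. The second becomes $\det S_1$ times the Grothendieck polynomial of the complementary partition. This recovers the three theorems of~\cite{SZ1}.

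Symmetrizations of this shape, and the resolutions behind them, occur in the theory of weight functions~\cite{FRW}. For partial flag varieties, related computations in gauge theory appear in~\cite{CGK,DKZ}.

\subsection{Future directions}
Outside type A, Theorem~\ref{thm:kappa} lifts $\cO^u$ and $\xi^q_w$ to tautological classes whose coefficients are power series in $q$. We do not know whether a suitable presentation always admits lifts independent of $q$. Theorems~\ref{thm:constants} and~\ref{thm:tqft} do not need such lifts.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} defines the invariants we use and states the results we quote. Sections~\ref{sec:tqft} and~\ref{sec:kappa} deduce the four theorems from a degeneration formula and a statement on Schubert strata. Section~\ref{sec:local} constructs local models. These are used to prove the statement on strata in Section~\ref{sec:strata} and the degeneration formula in Section~\ref{sec:deg}.

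\section{Preliminaries}\label{sec:prelim}

\subsection{The quantized pairing}
Schubert varieties have rational singularities. The classes $\xi_w=[\ca I(X_w^\circ)]$ satisfy $\chi^T(X,\cO^u\xi_w)=\delta_{u,w}$ and $\cO_w=\sum_{v\le w}\xi_v$; see~\cite{Br,BK}.

For $\beta>0$ let $\Psi_\beta=\ev_{2*}\ev_1^*$ be the operator on $K_T(X)$ defined by $\Mb_{0,2}(X,\beta)$. Put $\Psi_0=1$ and $\Psi=\sum q^\beta\Psi_\beta$. The string equation~\cite{Lee} gives $F(a,b)=\chi^T(X,a\cdot\Psi b)$, so $\xi^q_w=\Psi^{-1}\xi_w$.

The curve neighbourhood $\ev_2(\ev_1^{-1}X_w)$ is a Schubert variety $X_{w(\beta)}$, and $\Psi_\beta\cO_w=\cO_{w(\beta)}$; see \cite[Proposition 3.2]{BCMP1} and~\cite{BCLM}. We put $w(0)=w$. Expanding $\Psi\cO_w$ in the basis $\xi_v$ and applying $\Psi^{-1}$ gives
\begin{equation}\label{eq:nbhd}
\cO_w=\sum_{\beta\ge0}q^\beta\sum_{v\le w(\beta)}\xi^q_v .
\end{equation}

\subsection{Birational invariance}
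Stacks are algebraic and locally of finite type over $\C$. Proper morphisms are understood to be relatively Deligne--Mumford. We use the functorial resolution of singularities \cite[Theorem 3.36]{Ko}. It is an isomorphism over the smooth locus and commutes with smooth morphisms, so it applies to reduced stacks and respects group actions.

The invariant $\chi^\vir$ depends only on a neighbourhood of $o$. For each degree we therefore freely shrink $\ca B$ to the preimage of an open neighbourhood of the trivial bundle in $\Bun_G$. Adding a framing at a further point is a smooth base change and does not alter $\chi^\vir$.

\begin{lemma}\label{lem:bir}
Let $\ca Y_1,\ca Y_2$ be stacks with rational singularities, proper over $\ca B$, with a common smooth dense open substack $\ca U$. There is a smooth stack $\ca Y_3$ containing $\ca U$ as a dense open substack, with proper morphisms $\mu_i:\ca Y_3\to\ca Y_i$ that extend the identity and satisfy $R\mu_{i*}\cO=\cO$. The construction is equivariant.
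\end{lemma}

\begin{proof}
The map $\ca U\to\ca Y_1\times_{\ca B}\ca Y_2$ is a finite map followed by an open immersion. Let $\ca Y_3$ be the resolution of the normalization of the target in $\ca U$. Over a smooth chart of $\ca Y_i$, it is a smooth Deligne--Mumford stack. Its coarse space is proper and birational over the chart and has quotient singularities, which are rational. Hence $R\mu_{i*}\cO=\cO$.
\end{proof}

\subsection{Mixed invariants}
Fix a presentation. A \emph{quasi-section} of a $G$-bundle $E$ on a prestable curve is a tuple of subsheaves $\ca S_j\subset V_{j,E}$ of ranks $r_j$ that define a section of $E/P$ wherever they are all subbundles. The remaining points are its base points, and we require that no node is one. In families the quotients are required to be flat, and the $\ca S_j$ are then locally free. Quasi-sections form a locally closed substack of the product of relative Quot schemes, cut out by the equations of $X$ in Pl\"ucker coordinates.

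Let $(C,p_1,\dots,p_n)$ be smooth. Choose points $y_1,\dots,y_l$ different from the $p_i$; they may coincide with one another. The stack $\ca U_d$ is a $G^n$-torsor over an open substack of $\Bun_P$. So it is smooth, and it has a $G^n$-equivariant map $\ev:\ca U_d\to X^n$.

A \emph{model} is a smooth $G^n$-equivariant stack $\ca Y_d$, proper over $\ca B$ and containing $\ca U_d$ as a dense open substack, such that:
\begin{itemize}
\item $\ev$ extends to $\ca Y_d$;
\item the universal subbundles extend, near each $\ca Y_d\times\{y_k\}$ in $\ca Y_d\times C$, to subsheaves of the $V_{j,E}$ with $\ca Y_d$-flat quotients.
\end{itemize}
Both extensions are unique. The resolution of the closure of $\ca U_d$ in $\ca Q_d\times X^n$ is a model. By equivariance, $\ev:\ca Y_d\to X^n$ is a locally trivial fibration with smooth fibres, and $\ca U_d$ is dense in each fibre.

\begin{definition}
For $a_i\in K_T(X)$ and $\rV_k\in R$, put
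\[
\bl a_1,\dots,a_n\mid\rV_1,\dots,\rV_l\br_g=\sum_dq^d\,\chi^\vir\Big(\ca Y_d,\ \prod_i\ev_i^*a_i\prod_k(\rV_k)_{y_k}\Big),
\]
and extend $\Lambda$-multilinearly. We omit the bar when $l=0$.
\end{definition}

By Lemma~\ref{lem:bir} and the projection formula, this is independent of the models, and it is unchanged by adding a marking with insertion $1$. For $l=0$ it is also independent of the presentation.

Only degrees $d\ge0$ contribute. Indeed, $\ca Y_d$ has the same image in $\ca B$ as the stack $\ca Q_d$ of the Pl\"ucker presentation, and a subsheaf of a trivial bundle has degree at most zero.

For $C=\bP^1$ the trivial bundle is open in $\Bun_G$. Models then correspond to smooth $G$-equivariant compactifications of $\Mor_d(\bP^1,X)$ with the two extension properties, and $\chi^\vir$ is the ordinary Euler characteristic on the compactification. For $n=3$ and $l=0$ we may use $\Mb_{0,3}(X,d)$. So the notation agrees with that of the introduction.

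\subsection{Stable maps with fixed domain}\label{ss:stable}
If $\varphi:\widetilde C\to C$ contracts trees of rational curves, then $R\Gamma(\widetilde C,\varphi^*\fr g_E)=R\Gamma(C,\fr g_E)$. Hence, in families, $\varphi^*$ is an \'etale morphism between the stacks of $G$-bundles. The model in the next proof is a pointed form of Campbell's resolution~\cite{Ca}.

\begin{prop}\label{prop:stable}
Let $2g-2+n>0$, and let $\Mb_C(X,d)$ be the fibre of $\Mb_{g,n}(X,d)\to\Mb_{g,n}$ over $(C,p_1,\dots,p_n)$. Then
\[
\bl a_1,\dots,a_n\br_g=\sum_dq^d\,\chi^T\Big(\Mb_C(X,d),\ \cO^\vir\cdot\prod_i\ev_i^*a_i\Big).
\]
\end{prop}

\begin{proof}
Let $\fr M$ be the smooth stack of prestable pointed curves $\widetilde C$ with stabilization $(C,p_1,\dots,p_n)$. The curve $C$ is a dense open point of it. Let $\ca Y_d\to\fr M\times\ca B$ parametrize stable maps $\sigma:\widetilde C\to E/P$ over $C$ of degree $d$. It is proper over $\ca B$. Since $\varphi^*$ is \'etale and the stack of $P$-bundles is smooth over $\fr M$, so is $\ca Y_d$. Hence $\ca Y_d$ is a model, and its fibre over $o$ is $\Mb_C(X,d)$.

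The tangent complex of $\ca Y_d\to\fr M\times\ca B$ is $R\Gamma(\widetilde C,\sigma^*T_{(E/P)/C})$. Over $o$, its dual is the usual relative obstruction theory. Virtual pullback commutes with $o^!$ by \cite[Theorem 2.6]{Qu}, so $\cO^\vir=o^![\cO_{\ca Y_d}]$.
\end{proof}

\subsection{Kato's theorems}\label{ss:kato}
Take the Pl\"ucker presentation. The saturation of a quasi-section is a section of $E/P$. The \emph{defect} at a point $p$ is the vector $\beta\in\Z_{\ge0}^I$ of vanishing orders at $p$ of the maps $\ca L_i\to V(\varpi_i)_E$.

If $E$ is framed at $p$, let $\Omega_p(w,\beta)$ be the locus where the defect at $p$ is $\beta$ and the saturation has value in $X_w^\circ$ at $p$. We call these loci the \emph{strata at $p$}. Using $B^-$-orbits instead gives the \emph{opposite strata}, which are their translates by the longest Weyl group element. On $\QM_d$, the strata at $0$ are the intersections with the Iwahori orbits of the semi-infinite flag manifold.

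\begin{theorem}[Kato]\label{thm:kato}
Consider the strata at $0$ of $\QM_d$.
\begin{enumerate}[\normalfont(i)]
\item The closure of $\Omega_0(w,0)$ has rational singularities.
\item The scheme-theoretic intersection of two reduced closed unions of strata is reduced.
\end{enumerate}
\end{theorem}

Part (i) is the theorem of \cite[\S2.2]{K2}. By \cite[Theorem B]{K1} and the parabolic version given in that paper, $\QM_d$ is Frobenius split in all large characteristics, compatibly with the closures of the strata. Part (ii) follows from this by \cite[Proposition 1.2.1 and \S1.6]{BK}. Kato takes $G$ simple, but rational singularities and compatible splittings pass to products.

\section{Quantum-$K$ TQFT}\label{sec:tqft}

In this section and the next we assume the following two results. They are proved in Sections~\ref{sec:local}--\ref{sec:deg}.

\begin{theorem}\label{thm:deg}
The mixed invariants are independent of the curve of genus $g$ and of the points. For lists $\mathbf a,\mathbf a'$ in $K_T(X)$ and $\mathbf V,\mathbf V'$ in $R$,
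\begin{align}
\bl\mathbf a,\mathbf a'\mid\mathbf V,\mathbf V'\br_{g_1+g_2}&=\sum_w\bl\mathbf a,\cO^w\mid\mathbf V\br_{g_1}\,\bl\xi^q_w,\mathbf a'\mid\mathbf V'\br_{g_2},\label{eq:sep}\\
\bl\mathbf a\mid\mathbf V\br_{g+1}&=\sum_w\bl\mathbf a,\cO^w,\xi^q_w\mid\mathbf V\br_g.\label{eq:nonsep}
\end{align}
\end{theorem}

\begin{prop}\label{prop:strata}
Take the Pl\"ucker presentation. After shrinking $\ca B$, the following hold on $\ca Q_d$.
\begin{enumerate}[\normalfont(i)]
\item Every quasi-section with $\deg\ca L_i=-d_i$ for all $i$ lies in $\ca Q_d$.
\item For a marking $p$, the closure of $\Omega_p(w,\beta)$ is the union of the $\Omega_p(v,\beta+\gamma)$ with $\gamma\ge0$ and $v\le w(\gamma)$.
\item Two reduced closed unions of strata at $p$ have reduced intersection.
\item For each $i$, let $A_i$ be a locally closed union of strata, or of opposite strata, at $p_i$. Then $\ca I(A_1)\lo\cdots\lo\ca I(A_n)\cong\ca I(\bigcap_iA_i)$.
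\item Suppose each $A_i$ is the closure of a stratum or opposite stratum $A_i^\circ$ of defect zero. Then $\bigcap_iA_i$ has rational singularities, and $\ca U_d\cap\bigcap_iA_i^\circ$ is dense in it.
\end{enumerate}
\end{prop}

\subsection{Schubert sheaves as insertions}

\begin{prop}\label{prop:compare}
We have $N(g)_{\underline u}^{\underline w}=\bl\cO^{u_1},\dots,\cO^{u_s},\xi^q_{w_1},\dots,\xi^q_{w_t}\br_g$.
\end{prop}

\begin{proof}
A union of strata is specified by a set of labels $(w,\beta)$, so it makes sense in all degrees at once. Write
\[
[A_1,\dots,A_n]=\sum_dq^d\,\chi^\vir\Big(\ca Q_d,\ \ca I\Big(\bigcap_iA_i\Big)\Big).
\]
By Proposition~\ref{prop:strata}(iv), $N(g)_{\underline u}^{\underline w}$ is such a bracket.

First let the $A_i$ be as in (v), and let $Y_i\subset X$ be the corresponding Schubert varieties. In a model, $\ev^{-1}(\prod Y_i)$ has rational singularities and has class $\prod\ev_i^*[\cO_{Y_i}]$. It shares the smooth dense open substack $\ca U_d\cap\bigcap A_i^\circ$ with $\bigcap A_i$. Lemma~\ref{lem:bir} gives
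\begin{equation}\label{eq:closed}
[A_1,\dots,A_n]=\bl[\cO_{Y_1}],\dots,[\cO_{Y_n}]\br_g.
\end{equation}

Now fix a marking $p$. Let $A$ be a closed union of strata at $p$, let $A'$ be a stratum open in $A$, and put $A''=A\setminus A'$. The kernel of $\cO_A\to\cO_{A''}$ is the ideal of the scheme $\overline{A'}\cap A''$ in $\overline{A'}$. By (iii) it equals $\ca I(A')$. By (iv), the sequence
\[
0\to\ca I(A')\to\cO_A\to\cO_{A''}\to0
\]
stays exact after tensoring with the sheaves at the other markings. So the bracket is additive over the strata of $A$.

Replacing $\ca L_i$ by $\ca L_i(-\beta_ip)$ is a closed embedding of relative Quot schemes. By (i), it identifies $\ca Q_{d-\beta}$ with the reduced locus of defect at least $\beta$ at $p$ in $\ca Q_d$. It carries $\Omega_p(v,0)$ onto $\Omega_p(v,\beta)$ and preserves the labels at the other markings. With (ii) we obtain
\[
[\dots,\overline{\Omega_p(w,0)},\dots]=\sum_{\beta\ge0}q^\beta\sum_{v\le w(\beta)}[\dots,\Omega_p(v,0),\dots].
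\]
This linear system has the same matrix as~\eqref{eq:nbhd}. The matrix is unitriangular modulo $q$, hence invertible. Start from~\eqref{eq:closed} and invert it at each of the last $t$ markings in turn. This replaces $\overline{\Omega_p(w,0)}$ by $\Omega_p(w,0)$ on the left and $\cO_w$ by $\xi^q_w$ on the right.
\end{proof}

\subsection{Structure constants}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
By Proposition~\ref{prop:compare},
\[
N(0)_{u,v}^w=F(\cO^u\bullet\cO^v,\xi^q_w)=N_{u,v}^w.
\]
Over the open locus of trivial bundles on $\bP^1$ we have $\ca Q_d=(\QM_d\times G^3)/G$. Normalizing the $i$-th framing identifies $\ca Q_d\to\ca B$ with the projection $\QM_d\times G^2\to G^2$, and the Schubert sheaf at $p_i$ is then pulled back from $\QM_d$. So its derived restriction to the fibre over $o$ is the sheaf of Definition~\ref{def:sheaves}.

By Proposition~\ref{prop:strata}(iv), the derived tensor product in the theorem is therefore the derived restriction of the sheaf that defines $N(0)_{u,v}^w$. It is bounded because the fibre is regularly embedded. Since $\ca Q_d\to\ca B$ is flat here, its Euler characteristic is $\chi^\vir$ by base change.
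\end{proof}

\subsection{Proof of Theorem~\ref{thm:tqft}}
Formula~\eqref{eq:sep} with $g_2=0$ gives $\bl\mathbf a,b,c\br_g=\bl\mathbf a,b\bullet c\br_g$. Then~\eqref{eq:nonsep} gives $\bl\mathbf a\br_{g+1}=\bl\mathbf a,h\br_g$. By induction,
\begin{equation}\label{eq:frob}
\bl a_1,\dots,a_n\br_g=F(a_1\bullet\dots\bullet a_n,h^{\bullet g}).
\end{equation}
With Proposition~\ref{prop:compare}, this is the formula for $N(g)_{\underline u}^{\underline w}$, and orthogonality is a special case. The gluing relation follows from one application of~\eqref{eq:sep} and $\ell-1$ applications of~\eqref{eq:nonsep}. The last assertion is Proposition~\ref{prop:stable}. \qed

\section{Quantum reduction map}\label{sec:kappa}

\subsection{Ring homomorphism property}
For any presentation, define
\begin{equation}\label{eq:kappa}
\kappa(\rV)=\sum_w\bl\xi^q_w\mid\rV\br_0\,\cO^w .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
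The formal part of the argument follows \cite[\S4]{SZ1}. Formula~\eqref{eq:sep} with $g_2=0$ gives
\begin{equation}\label{eq:trade}
\bl\mathbf a\mid\mathbf V,\rV'\br_g=\bl\mathbf a,\kappa(\rV')\mid\mathbf V\br_g .
\end{equation}
The points $y_k$ may coincide, so for every $a$,
\[
F(a,\kappa(\rV\rV'))=\bl a\mid\rV,\rV'\br_0=\bl a,\kappa(\rV),\kappa(\rV')\br_0=F(a,\kappa(\rV)\bullet\kappa(\rV')).
\]
Also $\kappa(1)=\sum_wF(\xi^q_w,1)\cO^w=1$. Hence $\kappa$ is a homomorphism. In degree zero the space of maps is $X$, so $\kappa$ reduces to the restriction map modulo $q$. The formula in genus $g$ follows from~\eqref{eq:trade} and~\eqref{eq:frob}.

For the last assertion write $P=U\rtimes L$ with $U$ the unipotent radical. Let $V_j$ run over all the fundamental representations of $G$, and put $S_j=V_j^U$. This is the irreducible $L$-module with the same highest weight as $V_j$. The $S_j$, together with the inverses of those that are lines, generate $R(L)$. Since $G$ is simply connected, $R(T)\otimes R(L)\to K_T(X)$ is onto~\cite{KK}. So $\kappa$ is onto by Nakayama's lemma.
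\end{proof}

\subsection{The universal hyperquot scheme}
For the rest of this section, $X=\mathrm{Fl}(r_1,\dots,r_m;N)$. Let $\fr X$ be the smooth stack of chains of linear maps $S_1\to\dots\to S_m\to S_{m+1}=\C^N$ with $\dim S_j=r_j$. Then $K_T(\fr X)=R$. The injective chains form the open substack $X$, whose complement has codimension at least two.

Let $\ca H_d\to\ca B$ be the relative hyperquot scheme of the rank $N$ bundle $\ca S_{m+1}$ associated with $E$. Restricting the universal chain to the markings gives a map $\ca H_d\to\fr X^n$.

\begin{lemma}\label{lem:hq}
The map $\ca H_d\to\fr X^n$ is smooth, and $\ca H_d=\ca Q_d$.
\end{lemma}

\begin{proof}
Up to the framings, $\ca H_d$ is open in the stack of maps $C\to[\fr X/G]$. The tangent complex of the target pulls back to
\[
K=\Big[\fr g_E\oplus\bigoplus_{j\le m}\ca{E}nd(\ca S_j)\to\bigoplus_{j\le m}\ca{H}om(\ca S_j,\ca S_{j+1})\Big],
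\]
placed in degrees $-1$ and $0$. The differential is surjective away from the base points, because $G$ is transitive on $X$. Its cokernel is therefore torsion, and the obstruction space $\mathbb H^1(C,K(-\sum p_i))$ vanishes. This proves smoothness.

Likewise $\ca H_d\times C\to[\fr X/G]$ is smooth. So the base points have codimension at least two in $\ca H_d\times C$, and $\ca U_d$ is dense in $\ca H_d$.
\end{proof}

The cotangent complex of $\ca H_d\to\ca B$ restricts to the standard obstruction theory of $\HQ_d(C)$, which for $m=1$ is that of~\cite{MO}. As in Proposition~\ref{prop:stable}, $o^![\cO_{\ca H_d}]=\cO^\vir$.

\subsection{Proof of Theorem~\ref{thm:typeA}}
\emph{Step 1: the classes.} Let $\fr L_w$ classify a chain in $\fr X$ together with complete flags $S_{j,\bullet}$ in $S_1,\dots,S_m$ such that $S_{j,a}$ maps into $S_{j+1,w_j(a)}$. Here $S_{m+1,\bullet}$ is the standard flag. This stack is the quotient of a linear space of matrices in echelon form by a product of Borel subgroups. So it is smooth and irreducible, and it is projective and $B$-equivariant over $\fr X$.

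The vanishing of the pivot entries, in positions $(w_j(a),a)$, defines a simple normal crossings divisor $\fr D$. Off $\fr D$ the maps are injective and the flags are induced by the standard flag. Thus $\fr L_w\setminus\fr D$ maps isomorphically onto $X_w^\circ$. Being dense, it is the whole preimage of $X_w^\circ$.

The entries with $b>w_j(a)$ are required to vanish, and they contribute the Koszul factors $1-x_{j,a}/x_{j+1,b}$. The ideal of a pivot has class $x_{j,a}/x_{j+1,w_j(a)}$. The pushforward formula for flag bundles now shows that $[\cO(-\fr D)]$ pushes forward to $\rO^*_w$. Using the opposite flag and reversing all orders, we get a smooth $B^-$-equivariant stack $\fr L^u$ with dense open substack $X^{u,\circ}$, whose structure sheaf pushes forward to $\rO^u$.

\smallskip
\emph{Step 2: Schubert classes.} Take $C=\bP^1$, framed at $0$ and $\infty$. Let $\widehat{\fr X}$ be the resolution of the closure of the graph of $\fr X\dashrightarrow X$. By Lemma~\ref{lem:hq}, pulling back $\widehat{\fr X}$ at $\infty$ gives a model for the marking $\infty$ and the point $y=0$. By flat base change, the coefficient of $q^d$ in $\bl a\mid\rO^u\br_0$ is $\chi^\vir(\ev_\infty^*a)$ on the smooth stack
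\[
\ca H_d\times_{\fr X^2}(\fr L^u\times\widehat{\fr X}).
\]
The preimage of $X^{u,\circ}\times X$ is dense in this stack, by smoothness of $\ca H_d\to\fr X^2$. By $G^2$-equivariance, $\ca U_d$ is dense in each fibre over $X^2$. So the stack shares a dense open substack with $\ev_0^{-1}(X^u)$ in a model with two markings. Lemma~\ref{lem:bir} gives $\bl a\mid\rO^u\br_0=F(a,\cO^u)$. Hence $\kappa(\rO^u)=\cO^u$.

\smallskip
\emph{Step 3: orthogonality.} By Step 2 and~\eqref{eq:trade}, the equality $\kappa(\rO^*_w)=\xi^q_w$ is equivalent to $\bl\ \mid\rO^u,\rO^*_w\br_0=\delta_{u,w}$ for all $u$.

Let $Y$ be the fibre over $o$ of $\ca H_d\times_{\fr X^2}(\fr L^u\times\fr L_w)$, and let $D\subset Y$ be the preimage of $\fr D$. The construction is $B^-\times B$-equivariant, and the orbit of $o$ under this group is open in $\ca B$. So $Y$ is smooth and projective, and $D$ has simple normal crossings. As in Step 2, the maps $f$ with $f(0)\in X^{u,\circ}$ and $f(\infty)\in X_w^\circ$ form a dense open subset of $Y$. The coefficient of $q^d$ that we need is $\chi^T(Y,\cO(-D))$.

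If $d=0$ and $u=w$, then $Y$ is a point and the coefficient is $1$. In all other cases we claim that there is a $\C^*$-action on $(Y,D)$ with two properties:
\begin{itemize}
\item every point of $Y^\circ=Y\setminus D$ has its limit for $t\to0$ in $Y^\circ$;
\item a general point of each component of $Y$ has its limit for $t\to\infty$ in $D$.
\end{itemize}
Recall that $Y^\circ$ is the locus where $\infty$ is not a base point and $f(\infty)\in X_w^\circ$. If $d\ne0$, let $t$ send $f(z)$ to $f(z/t)$. For $t\to0$, a point of $Y^\circ$ tends to a quasimap that is constant with value $f(\infty)$ on $\bP^1\setminus\{0\}$, without base points there. For $t\to\infty$, a map tends to a quasimap that is constant on $\bP^1\setminus\{\infty\}$, without base points there. Since $d\ne0$, this limit has a base point at $\infty$. If $d=0$ and $u\ne w$, use a cocharacter of $T$ that contracts $X_w^\circ$ to its fixed point. That point is not in $X^{u,\circ}$, and all other points leave $X_w^\circ$ for $t\to\infty$. This proves the claim.

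By~\cite{BB}, $Y^\circ$ is a disjoint union of affine space bundles over its fixed components. If one of them had rank zero, a nonempty open set of points would flow into it for $t\to\infty$, contrary to the claim. So the Hodge--Deligne polynomial $e(Y^\circ;x,y)$ is divisible by $xy$. Inclusion--exclusion over the intersections $D_J$ of components of $D$, with $D_\emptyset=Y$, gives
\[
\chi(Y,\cO(-D))=\sum_J(-1)^{|J|}\chi(\cO_{D_J})=e(Y^\circ;0,1)=0.
\]
The connected group $T$ acts trivially on each $H^i(D_J,\cO)$, so $\chi^T(Y,\cO(-D))=0$ too.

The formulas of Theorem~\ref{thm:typeA} now follow from~\eqref{eq:trade}, Proposition~\ref{prop:compare} and Lemma~\ref{lem:hq}. \qed

\section{Local models}\label{sec:local}

We show that the singularities created by base points at different points of a curve are independent of one another and of the curve. The method is that of the zastava spaces of~\cite{BFGM}. We need it for an arbitrary presentation and for families of nodal curves.

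Let $\fr C\to\fr M$ be a family of prestable $n$-pointed curves over a smooth stack. Let $\ca Z\to\fr M$ be the stack of framed $G$-bundles with a quasi-section. Let $\mathsf Z$ be the scheme of quasi-sections of the trivial bundle on $\bP^1$.

\begin{lemma}\label{lem:local}
Let $\zeta$ be a $\C$-point of $\ca Z$ whose $G$-bundle is trivial. There are an integer $e\ge n$, a scheme $Y$, and smooth morphisms over $\fr M$
\[
\ca Z\longleftarrow Y\longrightarrow\fr M\times\mathsf Z^e,
\]
with $\zeta$ in the image of $Y$, such that at each point of $Y$:
\begin{enumerate}[\normalfont(i)]
\item the image in $\ca Z$ has no base points if and only if none of the $e$ images in $\mathsf Z$ has any;
\item for $i\le n$, the framed bundle and quasi-section near $p_i$ are isomorphic, \'etale locally on the curves, to the $i$-th image in $\mathsf Z$ near $0$, with its standard framing.
\end{enumerate}
\end{lemma}

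\begin{proof}
Write $P^-=U^-\rtimes L$ with $U^-$ unipotent. We ignore the framings until the last step.

\smallskip
\emph{Step 1: an opposite reduction.} Let $C$ be the curve underlying $\zeta$. Choose a finite map $\phi:C\to\bP^1$ with $H^1(\phi^*\cO(1))=0$, and compose it with a very free rational curve in $G/P^-$. The composite $\psi$ satisfies $H^1(\psi^*T_{G/P^-})=0$. After a general translation, $\psi$ is in general position with respect to the quasi-section at each node and at some point of each component. Thus $\psi$ is a reduction $E^-$ of the trivial bundle to $P^-$, and $\Bun_{P^-}\to\Bun_G$ is smooth at $E^-$.

Choose a smooth chart $M'\to\Bun_L(\fr C/\fr M)$ through $E^-/U^-$. It is smooth over $\fr M$. Let $\ca Z'\to M'$ classify a lift $E^-$ of the given $L$-bundle to $P^-$, together with a quasi-section of the induced $G$-bundle. Near our point, $\ca Z'\to\ca Z$ is smooth.

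Let $\lambda$ be the weight of $\bigotimes_j\det S_j$. The $P^-$-equivariant projection $\bigotimes_j\wedge^{r_j}V_j\to V(\lambda)\to\C_\lambda$ gives a map of line bundles $\bigotimes_j\det\ca S_j\to(\C_\lambda)_{E^-}$. Let $\Delta$ be its zero scheme. We shrink $\ca Z'$ so that $\Delta$ is a relative Cartier divisor disjoint from the nodes.

Off $\Delta$, the quasi-section is a section with values in the open orbit $P^-/L\subset X$. Such a section is a reduction of $E^-$ to $L$. Therefore, \emph{off $\Delta$, the pair $(E^-,\ca S_\bullet)$ is determined by the $L$-bundle up to unique isomorphism}.

\smallskip
\emph{Step 2: factorization.} Let $x_1,\dots,x_e$ be the markings of $C$ followed by the other points of $\Delta$. Let $m_k\ge0$ be the multiplicity of $x_k$ in $\Delta$. After an \'etale base change on $M'$, choose \'etale neighbourhoods $U_k$ of $x_k$ in $\fr C_{M'}$, trivializations of the $L$-bundle on them, and \'etale $M'$-morphisms $U_k\to\bA^1_{M'}$. For $k\le n$, arrange that $p_k$ lifts to $U_k$ and maps to $0$.

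Let $\mathsf D$ parametrize tuples of relative divisors $\Delta_k\subset U_k$ of degrees $m_k$, subject to the following open condition. After $p_k$ is added to $\Delta_k$ for $k\le n$, each divisor embeds in $\bA^1$, and their disjoint union embeds in $\fr C$. Then $\mathsf D$ is \'etale over both $\Div(\fr C_{M'}/M')$ and $M'\times\prod_k\Div^{m_k}(\bA^1)$.

Pairs $(E^-,\ca S_\bullet)$ satisfy \'etale descent on the curve, and they are canonical off $\Delta$. So giving a pair with divisor $\Delta$ is the same as giving it on an \'etale neighbourhood of $\Delta$. Let $Z^m$ classify the pairs on $\bA^1$ with trivial $L$-bundle whose divisor is finite of degree $m$ over the base. We conclude that $\ca Z'$ and $M'\times\prod_kZ^{m_k}$ have the same pullback $Y'$ to $\mathsf D$, near our point.

\smallskip
\emph{Step 3: passing to $\bP^1$.} A family in $Z^m$ extends canonically across $\infty$, with a trivialization of its $U^-$-bundle there. This trivialization extends uniquely to $\bP^1$, because $U^-$ is unipotent and $R\Gamma(\bP^1,\cO(-1))=0$. Hence $\coprod_mZ^m$ is the subscheme of $\mathsf Z$ on which $\infty$ is not a base point and has value $1P$. Evaluation at $\infty$ is $G$-equivariant, so the action map $G\times Z^m\to\mathsf Z$ is smooth.

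Take $Y=Y'\times G^e$, mapping to $\fr M\times\mathsf Z^e$ by these action maps. For $i\le n$, frame the bundle at $p_i$ by transporting the standard framing at $0$ of the $i$-th image in $\mathsf Z$. As the $i$-th factor $G$ varies, each framing occurs exactly once. So $Y\to\ca Z$ is smooth and its image contains $\zeta$. Properties (i) and (ii) hold by construction, since all base points lie in $\Delta$.
\end{proof}

Let $\mathsf Q\subset\mathsf Z$ be the reduced closure of the locus without base points. Reduced closures commute with smooth pullbacks and with products. So Lemma~\ref{lem:local} remains true with $\mathsf Q$ in place of $\mathsf Z$, and with the corresponding closure in place of $\ca Z$. The degree $d$ is locally constant on that closure, because the degrees of the $\ca S_j$ determine it.

\section{Schubert strata}\label{sec:strata}

\begin{proof}[Proof of Proposition~\ref{prop:strata}]
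First consider the trivial bundle on $\bP^1$ and the strata at $0$. Let $\mathsf G$ be the stack of genus zero stable maps to $\bP^1\times X$ of degree $(1,d)$, with one marking lying over $0$. It is smooth and proper, and graphs of maps are dense in it. Givental's morphism $c:\mathsf G\to\QM_d$ replaces a tail of degree $\gamma$ attached at $x$ by a defect $\gamma$ at $x$; see \cite[\S1.3]{K2}. Tails of every effective degree pass through every point of $X$. So every quasi-section is in the image of $c$, which proves (i).

By equivariance, graphs of maps with $f(0)\in X_w^\circ$ are dense in $\ev^{-1}(X_w)\subset\mathsf G$. Their closure in $\QM_d$ is therefore $c(\ev^{-1}X_w)$. A tail of degree $\gamma$ over $0$ whose marking maps to $X_w$ can be attached exactly at the points of $X_{w(\gamma)}$. Hence
\[
c(\ev^{-1}X_w)=\bigcup_{\gamma\ge0}\ \bigcup_{v\le w(\gamma)}\Omega_0(v,\gamma).
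\]
This proves (ii) for $\beta=0$, and the general case follows by adding a defect at $0$. It also shows that maps are dense in the closure of $\Omega_0(w,0)$. Part (iii), and the rational singularities of that closure, are Theorem~\ref{thm:kato}. The same statements hold for the opposite strata.

Now let $C$ be arbitrary. Since $\ca Q_d$ and the ambient Quot schemes are proper over $\ca B$, we may shrink $\ca B$ so that the charts of Lemma~\ref{lem:local} cover all quasi-sections of degree $d$. In a chart, the strata at $p_i$ are the preimages of the strata at $0$ of the $i$-th factor. Statements (i)--(iii) are local in the smooth topology, so they follow from the case just treated.

The formation of $\ca I(A)$ commutes with smooth pullback. So in a chart the sheaves $\ca I(A_i)$ come from different factors of $\mathsf Q^e$, and they have no higher Tor. For locally closed subsets of complex varieties we have $\ca I(A\times A')=\ca I(A)\boxtimes\ca I(A')$. Hence the natural map $\bigotimes_i\ca I(A_i)\to\bigotimes_i\cO_{\overline{A_i}}$ is an isomorphism onto $\ca I(\bigcap A_i)$. This proves (iv).

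Finally, rational singularities and density are preserved by products and are local in the smooth topology. This proves (v).
\end{proof}

\section{Degeneration formula}\label{sec:deg}

We prove Theorem~\ref{thm:deg}. Expanded curves and inclusion--exclusion over chains are used as in \cite{Gi,Lee,LW,Qu} and \cite[\S7]{SZ1}. The splitting of obstruction theories used there is replaced by a simultaneous resolution and Lemma~\ref{lem:bir}. By adding markings with insertion $1$, we may assume that all the pointed curves in the statement are stable.

\subsection{Expanded curves}
Let $\ca C\to M$ be a family of stable $n$-pointed curves over a smooth connected variety. Let $y_k$ be sections that avoid the nodes and markings. We assume one of the following:
\begin{enumerate}[(a)]
\item all fibres are smooth;
\item $M$ is a curve, $\ca C$ is smooth, and the only singular fibre is a one-nodal curve $C_0$.
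\end{enumerate}
Let $\fr M\to M$ be the stack of semistable pointed curves $\widetilde C$ with a stabilization map $\varphi$ onto a fibre of $\ca C$. Such a curve is obtained by inserting chains of projective lines at the markings and at the node, so $\varphi$ is an isomorphism near the $y_k$.

The stack $\fr M$ is smooth, it is flat over $M$, and it is smooth over the locus of smooth fibres. In case (b), a local parameter at $0\in M$ pulls back to a unit times the product of the smoothing parameters of the nodes lying over the node of $C_0$.

Let $\ca B\to M$ be the smooth stack of framed $G$-bundles on the fibres of $\ca C$. Consider the quasi-sections of the bundles $\varphi^*E$ that have no base points at the markings, and for which $\bigoplus_j\ca S_j$ has negative degree on every contracted component. Inside their stack, let $\ca R_d$ be the reduced closure of the sections of degree $d$. Let $\widetilde{\ca R}_d$ be its resolution.

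\begin{lemma}\label{lem:R}
The stack $\widetilde{\ca R}_d$ is proper over $\ca B$. After shrinking $\ca B$ around the trivial bundles, $\widetilde{\ca R}_d\to\fr M$ is smooth, and the sections without base points form a dense open substack of each of its fibres.
\end{lemma}

\begin{proof}
Put $V=\bigoplus V_j$ and $\ca S=\bigoplus\ca S_j$. Over an affine chart of $\ca B$, embed $V_E$ as a subbundle of $\ca A^{\oplus N'}$ for a relatively ample line bundle $\ca A$. Then $\ca S\otimes\varphi^*\ca A^{-1}\subset\cO^{\oplus N'}$ defines a stable quotient in the sense of~\cite{MOP}. Stable quotients of fixed genus, rank and degree form a proper Deligne--Mumford stack \cite[Theorem 1]{MOP}. Take its base change from $\Mb_{g,n}$ to the chart. The conditions that $\ca S$ lie in $\varphi^*V_E$ and split as $\bigoplus\ca S_j$ are closed. So $\ca R_d$ is closed in this base change, which proves properness.

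Since $\varphi^*$ is \'etale (Section~\ref{ss:stable}), Lemma~\ref{lem:local} applies at every point of $\ca R_d$ with trivial bundle. By properness we may shrink $\ca B$ so that the resulting charts cover $\ca R_d$. They are smooth over $\fr M\times\mathsf Q^e$. By functoriality, their resolutions are smooth over the product of $\fr M$ with the resolution of $\mathsf Q^e$. The locus without base points is smooth and dense in $\mathsf Q^e$, and the remaining assertions follow.
\end{proof}

Let $\alpha=\prod_i\ev_i^*a_i\prod_k(\rV_k)_{y_k}$, and let $o:M\to\ca B$ be the trivial bundle. As $\widetilde{\ca R}_d$ is flat over $M$, the invariant $\chi^\vir(\widetilde{\ca R}_{d,b},\alpha)$ of the fibre over $b\in M$ is the Euler characteristic at $b$ of the class $Lo^*R\pi_*\alpha$ of $T$-equivariant perfect complexes on $M$. It is therefore independent of $b$.

If the curve over $b$ is smooth, then $\widetilde{\ca R}_{d,b}$ is a model by Lemma~\ref{lem:R}. The moduli stack of smooth curves with points $p_i$ and $y_k$ is smooth and connected. So case (a) proves the first assertion of Theorem~\ref{thm:deg}.

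\subsection{Decomposition of the central fibre}
Any one-nodal stable curve $C_0$ with points $y_k$ occurs in a family of type (b). Let $C'$ be its normalization, with points $x',x''$ over the node.

The fibre $\fr M_0$ is a normal crossings divisor in $\fr M$. Let $\fr M^{(k)}$ be the smooth stack of curves in $\fr M_0$ with a choice of $k+1$ of the nodes lying over the node of $C_0$. These nodes are ordered along the chain from $x'$ to $x''$, so there is an exact sequence
\[
0\to\cO_{\fr M_0}\to\cO_{\fr M^{(0)}}\to\cO_{\fr M^{(1)}}\to\cdots,
\]
in which we omit the finite pushforwards. Put $\ca Y^{(k)}=\widetilde{\ca R}_d\times_{\fr M}\fr M^{(k)}$. It is empty for large $k$, and it is smooth by Lemma~\ref{lem:R}. Flat pullback gives
\begin{equation}\label{eq:ie}
\chi^\vir(\widetilde{\ca R}_{d,0},\alpha)=\sum_{k\ge0}(-1)^k\chi^\vir(\ca Y^{(k)},\alpha).
\end{equation}

Add a framing at the node. This identifies the stack of framed bundles on $C_0$ with that on $(C',p_1,\dots,p_n,x',x'')$. By Lemma~\ref{lem:R}, $\ca Y^{(k)}$ has a dense open substack on which there are no base points and no nodes other than the chosen ones. This substack is
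\[
\coprod\ \ca U_{d_0}\times_{X^2}\big(M_{0,2}(X,d_1)\times_X\dots\times_XM_{0,2}(X,d_k)\big).
\]
Here the union is over $d_0+\dots+d_k=d$ with $d_1,\dots,d_k>0$. The stack $\ca U_{d_0}$ is that of $C'$, mapped to $X^2$ by evaluation at $x',x''$. For $k=0$ the second factor is the diagonal $X$.

The same substack is dense in
\begin{equation}\label{eq:product}
\coprod\ \ca Y_{d_0}\times_{X^2}\big(\Mb_{0,2}(X,d_1)\times_X\dots\times_X\Mb_{0,2}(X,d_k)\big),
\end{equation}
where $\ca Y_{d_0}$ is a model for $C'$. If $C'$ is disconnected, we take for $\ca Y_{d_0}$ the union of the products of models of the two components. The stack~\eqref{eq:product} is smooth, because $\ca Y_{d_0}\to X^2$ and each evaluation map on $\Mb_{0,2}(X,d_i)$ are smooth. The evaluation maps, and the subsheaves near the $y_k$, extend uniquely from a dense open substack. Lemma~\ref{lem:bir} therefore lets us compute $\chi^\vir(\ca Y^{(k)},\alpha)$ on~\eqref{eq:product}.

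\subsection{Summing over chains}
The structure sheaf of the second factor of~\eqref{eq:product} pushes forward to the kernel of the operator $\Psi_{d_k}\cdots\Psi_{d_1}$, which is
\[
\sum_w\cO^w\boxtimes\Psi_{d_k}\cdots\Psi_{d_1}\xi_w\ \in K_T(X\times X).
\]
By flat base change, each term of~\eqref{eq:product} contributes the degree $d_0$ invariant of $C'$ with this class inserted at $(x',x'')$. Now multiply~\eqref{eq:ie} by $q^d$ and sum over $d$. Since $\sum_k(-1)^k(\Psi-1)^k=\Psi^{-1}$, the total insertion is
\[
\sum_w\cO^w\boxtimes\Psi^{-1}\xi_w=\sum_w\cO^w\boxtimes\xi^q_w .
\]
By independence of $b$, the left side of~\eqref{eq:ie} is the invariant of a smooth fibre. If $C'$ is connected we obtain~\eqref{eq:nonsep}. Otherwise the K\"unneth formula gives~\eqref{eq:sep}. This completes the proof of Theorem~\ref{thm:deg}. \qed

\begin{thebibliography}{BCMP2}

\bibitem[Be]{Be} A.~Bertram, \emph{Quantum Schubert calculus}, Adv. Math. 128 (1997).

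\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[BF]{BF} A.~Braverman and M.~Finkelberg, \emph{Semi-infinite Schubert varieties and quantum $K$-theory of flag manifolds}, J. Amer. Math. Soc. 27 (2014).

\bibitem[BFGM]{BFGM} A.~Braverman, M.~Finkelberg, D.~Gaitsgory and I.~Mirkovi\'c, \emph{Intersection cohomology of Drinfeld's compactifications}, Selecta Math. 8 (2002).

\bibitem[Br]{Br} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005.

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[BCMP1]{BCMP1} A.~Buch, P.-E.~Chaput, L.~Mihalcea and N.~Perrin, \emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

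\bibitem[BCMP2]{BCMP2} A.~Buch, P.-E.~Chaput, L.~Mihalcea and N.~Perrin, \emph{Positivity in equivariant quantum $K$-theory of $G/P$}, arXiv:2612.35179.

\bibitem[BCLM]{BCLM} A.~Buch, S.~Chung, C.~Li and L.~Mihalcea, \emph{Euler characteristics in the quantum $K$-theory of flag varieties}, Selecta Math. 26 (2020).

\bibitem[BM]{BM} A.~Buch and L.~Mihalcea, \emph{Quantum $K$-theory of Grassmannians}, Duke Math. J. 156 (2011).

\bibitem[Ca]{Ca} J.~Campbell, \emph{A resolution of singularities for Drinfeld compactifications by stable maps}, J. Algebraic Geom. 28 (2019).

\bibitem[CF]{CF} I.~Ciocan-Fontanine, \emph{On quantum cohomology rings of partial flag varieties}, Duke Math. J. 98 (1999).

\bibitem[CGK+]{CGK} C.~Closset, W.~Gu, O.~Khlaif, E.~Sharpe, H.~Zhang and H.~Zou, \emph{Schubert line defects in 3d GLSMs, part II: Partial flag manifolds and parabolic quantum polynomials}, arXiv:2601.18881.

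\bibitem[DKZ]{DKZ} Z.~Duan, O.~Khlaif and H.~Zou, \emph{On the Schubert calculus of the quantum K-theory for partial flag manifolds: a 3d A-model perspective}, arXiv:2606.15261.

\bibitem[FRW]{FRW} L.~Feh\'er, R.~Rim\'anyi and A.~Weber, \emph{Motivic Chern classes and K-theoretic stable envelopes}, Proc. Lond. Math. Soc. 122 (2021).

\bibitem[Gi]{Gi} A.~Givental, \emph{On the WDVV equation in quantum $K$-theory}, Michigan Math. J. 48 (2000).

\bibitem[GL]{GL} A.~Givental and Y.-P.~Lee, \emph{Quantum $K$-theory on flag manifolds, finite-difference Toda lattices and quantum groups}, Invent. Math. 151 (2003).

\bibitem[GW]{GW} E.~Gonz\'alez and C.~Woodward, \emph{Quantum Kirwan for quantum K-theory}, arXiv:1911.03520.

\bibitem[K1]{K1} S.~Kato, \emph{Frobenius splitting of Schubert varieties of semi-infinite flag manifolds}, Forum Math. Pi 9 (2021), e5; arXiv:1810.07106.

\bibitem[K2]{K2} S.~Kato, \emph{On quantum $K$-groups of partial flag manifolds}, arXiv:1906.09343.

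\bibitem[K3]{K3} S.~Kato, \emph{Loop structure on equivariant $K$-theory of semi-infinite flag manifolds}, Ann. of Math. (2025); arXiv:1805.01718.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, 2007.

\bibitem[KK]{KK} B.~Kostant and S.~Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. 32 (1990).

\bibitem[Lee]{Lee} Y.-P.~Lee, \emph{Quantum $K$-theory I: Foundations}, Duke Math. J. 121 (2004).

\bibitem[LW]{LW} J.~Li and B.~Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015).

\bibitem[MO]{MO} A.~Marian and D.~Oprea, \emph{Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}, Duke Math. J. 136 (2007).

\bibitem[MOP]{MOP} A.~Marian, D.~Oprea and R.~Pandharipande, \emph{The moduli space of stable quotients}, Geom. Topol. 15 (2011).

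\bibitem[Pos]{Pos} \emph{Positivity of Schubert structure constants in $QK_T(G/B)$}, arXiv:2612.24173.

\bibitem[Qu]{Qu} F.~Qu, \emph{Virtual pullbacks in $K$-theory}, Ann. Inst. Fourier 68 (2018).

\bibitem[SZ1]{SZ1} S.~Sinha and M.~Zhang, \emph{Quantum $K$-invariants via Quot schemes I}, arXiv:2406.12191.

\bibitem[SZ2]{SZ2} S.~Sinha and M.~Zhang, \emph{Quantum $K$-invariants via Quot schemes II}, arXiv:2410.23486.

\bibitem[Su]{Su} K.~Summers, \emph{A dual basis for the equivariant quantum $K$-theory of cominuscule varieties}, arXiv:2407.02703.

\bibitem[Toda]{Toda} \emph{$q$-difference Toda Hamiltonians and quantum $K$-theory}, arXiv:2612.33879.

\end{thebibliography}
\end{document}
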